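\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers

\def\ord{{\rm ord}}
\def\pr{{\rm pr}}
\def\GM{{\mathbb G}_m}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\bg{{\mathbf g}}
\def\bk{{\mathbf k}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title[A direct proof of the composition formula]
{A direct proof of the composition formula for motivic Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
The Thom--Sebastiani theorem describes the Milnor fiber of a sum
$g_1+g_2$ of functions in separate variables, and A.~N\'emethi
\cite{nemethi} extended this description to $f(g_1,g_2)$, where $f$ is
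a polynomial in two variables. For the motivic Milnor fiber of Denef
and Loeser \cite{motivic}, \cite{barc}, the sum was treated in
\cite{ts} and \cite{looi}, and the case of a non-degenerate $f$ by
Guibert, Loeser and Merle in \cite{glm}. In \cite[Theorem 4.2]{comp}
these three authors gave a formula for every $f(x,y)$ not divisible by
$x$, generalizing Guibert's computation for plane curves
\cite{guibert}. It reads
\begin{equation}\label{star}\tag{$\ast$}
i^*\cS_{f\circ\bg}=\cS_{g_2^m}(X_0(g_1))-\sum_v\Psi_{Q_v}(A_v).
\end{equation}
Here $\bg=(g_1,g_2)$, $i$ is the inclusion of $\bg^{-1}(0)$, $m$ is the
order of $f(0,y)$, $v$ runs over certain vertices of the tree of
contacts of $f$, and $\Psi_{Q_v}$ is a convolution operator. Their
proof first truncates the Puiseux expansions of $f$, using a vanishing
result from \cite{ivc}. It goes on by induction on the number of
vertices, starting from the main theorem of \cite{glm} and comparing
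the zeta functions of two polynomials at each step. A last lemma
discards the superfluous vertices. Special cases have since been
treated by other methods, see \cite{le1} for the sum and \cite{le2},
\cite{cr} for plane curves, but we know of no other proof of the
general formula.

\bigskip

In this note we obtain (\ref{star}) from a single count of arcs, with
no truncation, no induction on the tree, and no use of the
non-degenerate case. We cut the tree into finitely many vertices and
open edges. The measure of the arcs lying over one of these cells is a
fixed bilinear expression in a coefficient of the zeta function of
$g_1$ and a coefficient of that of $g_2$ (Lemma \ref{measure}). Passing
to the limit just replaces these coefficients by the motivic Milnor
fibers of $g_1$ and $g_2$ (Lemma \ref{limit}). Grouping each vertex $v$
with the edges issuing from it then gives $-\Psi_{Q_v}(A_v)$. The
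classes $A_v$, defined recursively in \cite{comp}, appear here in
closed form.

Sorting plane arcs by their contact with $f$ is the method of
\cite{guibert} and \cite{comp}, and Lemma \ref{chart}, which we prove
again, is a form of \cite[Lemma 3.2]{comp}. The idea of using
reparametrizations of arcs, on which Lemma \ref{measure} rests, is
taken from Looijenga \cite[\S 5]{looi}. Limits of sums over cones are
handled as in \cite{guibert}, \cite{ivc} and \cite{glm}.

The statement itself needs an amendment when the Newton polygon of $f$
has several compact faces. Each of them must contribute a term to
(\ref{star}), with the class $A_v$ that \cite{comp} assigns to the
first one only. We prove the amended formula, for all $f$ and $\bg$
allowed in \cite{comp}. In \ref{compare} we compare the two statements
and show by an example that the formula is false without the amendment.

\section{Preliminaries and the tree of contacts}

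\subsection{}\label{rings}
The field $k$ is algebraically closed of characteristic zero. For a
variety $S$, we write $\cM_S$ for the Grothendieck ring of
$S$-varieties with $\LL$ inverted. The group $\cM^{\GM}_{S\times\GM}$
of \cite[\S 2]{ivc} is generated over $\ZZ[\LL^{\pm1}]$ by classes
$[Y,F]$, where $Y$ is an $S$-variety with a good $\GM$-action over $S$
and $F:Y\to\GM$ is homogeneous of positive weight. Classes are
additive, all affine liftings of the action to $Y\times\AA^n$ give the
class $\LL^n[Y,F]$, and the action may be composed with
$\lambda\mapsto\lambda^n$, $n\geq1$. Multiplying $F$ by a non-zero
constant does not change the class. An equivariant bijective morphism
over $S\times\GM$ is a piecewise isomorphism, so it also preserves
classes.

If a torus acts on $Y$ over $S$ and $F$ is semi-invariant, then
\emph{all one-parameter subgroups giving $F$ a positive weight define
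the same class}. Indeed, after stratifying, $Y=B\times\GM^s$, the torus
acts through its quotient $\GM^s$, and $F=hz_1^n$ in suitable
coordinates, with $n>0$ and $h$ a unit on $B$. The class is then
$(\LL-1)^{s-1}[B\times\GM,hz_1^n]$ for each such subgroup.

Let $A$ be a virtual variety over $S\times\AA^2$ with an action of
$\GM^2$ over $S$ which multiplies the coordinates $c$ and $\omega$ of
$\AA^2$ by positive powers of $\lambda_1$ and $\lambda_2$ respectively.
Let $Q(c,\omega)$ be a non-constant polynomial, quasihomogeneous for
some positive weights. We write $[A,Q]\in\cM^{\GM}_{S\times\GM}$ for
the class of the part of $A$ where $Q\neq0$, with the function $Q$ and
a one-parameter subgroup making $Q$ homogeneous of positive weight.
This subgroup is unique up to rescaling unless $Q$ is a monomial, and
in that case we have just seen that its choice is irrelevant.

\subsection{}\label{zeta}
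Let $g$ be a function on a smooth variety $X$ of pure dimension $d$,
with zero locus $X_0(g)$. The group $\GM$ acts on arcs by
$\varphi(t)\mapsto\varphi(\lambda t)$. The \emph{measure} of a set of
arcs defined by a constructible condition on $s$-jets is $\LL^{-sd}$
times the class of the corresponding set of jets. For $n\geq1$, let
$z_g(n)\in\cM^{\GM}_{X_0(g)\times\GM}$ be the measure of
$\{\ord_t\,g(\varphi)=n\}$, the function to $\GM$ being the leading
coefficient of $g(\varphi)$. The motivic Milnor fiber is
\[
\cS_g=-\lim_{T\to\infty}\sum_{n\geq1}z_g(n)\,T^n,
\]
where $\lim$ is the linear map sending a product of $s$ factors
$\LL^aT^b/(1-\LL^aT^b)$, $b>0$, to $(-1)^s$.

We shall use two standard facts. The first is the formula of Denef and
Loeser, cf.\ \cite[3.6]{ivc}. Take a log-resolution of $X_0(g)$ whose
components have multiplicities $N_i>0$ and discrepancies $\nu_i-1$. For
a non-empty set $I$ of components, let $U_I$ be the product of their
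punctured normal bundles over the locus of points lying on exactly
these components, endowed with the leading coefficient of $g$. Then
\begin{equation}\label{dl}
z_g(n)=\sum_I[U_I]\sum_{\substack{\bk\in\ZZ^I_{>0}\\ \sum N_ik_i=n}}
\LL^{-\sum\nu_ik_i},\qquad \cS_g=-\sum_I(-1)^{|I|}[U_I].
\end{equation}
Components of $X$ on which $g$ vanishes identically contribute nothing
to these sums.

The second fact is \cite[2.9]{ivc}, which one checks by subdividing
into regular cones. Let $\Lambda$ be a lattice, $\Delta$ a relatively
open rational convex polyhedral cone in $\Lambda\otimes\RR$, and $n$,
$\nu$ integral linear forms with $n>0$ on
$\overline\Delta\setminus\{0\}$. Then
\begin{equation}\label{cone}
\lim_{T\to\infty}\sum_{\Delta\cap\Lambda}\LL^{-\nu}T^n=(-1)^{\dim\Delta}.
\end{equation}
The value does not change when $\Lambda$ is replaced by a sublattice of
finite index. Hence, by (\ref{dl}), for every integer $D\geq1$,
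\begin{equation}\label{divisible}
\cS_g=-\lim_{T\to\infty}\sum_{D\mid n}z_g(n)\,T^n.
\end{equation}

Let $z_g^>(n)\in\cM_{X_0(g)}$ be the measure of
$\{\ord_t\,g(\varphi)>n\}$, and put
\[
z'_g(n)=z_g(n)\oplus z_g^>(n),\qquad \cS'_g=\cS_g\oplus[X_0(g)].
\]
We view elements of $\cM^{\GM}_{X_0(g)\times\GM}\oplus\cM_{X_0(g)}$ as
virtual varieties over $X_0(g)\times\AA^1$, the second summand lying
over $0$ with the trivial action.

\subsection{}\label{conv}
For a function $F$ on any variety $S$, there is by
\cite[3.8, 3.9]{ivc} an $\cM_k$-linear morphism
$\cS_F:\cM_S\to\cM^{\GM}_{F^{-1}(0)\times\GM}$, see also
\cite{bittner}. It kills the classes supported on $F^{-1}(0)$ and is
computed as follows. Let $P$ be smooth and proper over $S$, by which we
always mean smooth over $k$ and proper over $S$. Let $Y$ be a dense
open subset of $P$ such that $(P\setminus Y)\cup F^{-1}(0)$ is a simple
normal crossings divisor. Then
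\begin{equation}\label{open}
\cS_F([Y])=-\sum_I(-1)^{|I|}[U_I],
\end{equation}
where $I$ runs over the non-empty sets of components of this divisor
along all of which $F$ vanishes. In particular $\cS_F$ commutes with
restriction to open subsets of $S$.

For $A$ and $Q$ as in \ref{rings}, with $A$ lying over
$S\times\AA^1\times\GM$, the convolution of \cite[3.1]{glm} and
\cite[2.3]{comp} is
\begin{equation}\label{psi}
\Psi_Q(A)=-[A,Q]+\cS_Q(A).
\end{equation}
The last term is formed on $S\times\AA^1\times\GM$ and pushed forward
to $S$. In \cite{glm} its action is combined with the one coming from
$A$, which by \ref{rings} does not affect the class.

\subsection{}\label{tree}
Let $f\in k[x,y]$ vanish at the origin, with $f(0,y)$ non-zero of order
$m$. By the theorems of Weierstrass and Puiseux,
\[
f=u\prod_{i=1}^m(y-y_i),
\]
where $u$ is a unit of $k[[x,y]]$ and the roots $y_i$ are Puiseux
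series in $x$ of positive order. The roots are permuted by the
conjugations $x^{1/n}\mapsto\zeta x^{1/n}$, $\zeta^n=1$. The
\emph{truncation at $r$} of a series is the sum of its terms of
exponent $<r$. A point of height $r\geq0$ of the \emph{tree of
contacts} $\tau$, cf.\ \cite{kl}, \cite{comp}, is the conjugacy class
of the truncation at $r$ of a root. Thus $\tau$ is a finite union of
half-lines issuing from its point of height $0$.

Consider a point of rational height $r>0$, represented by a truncation
$\eta$. Let $E$ be the number of roots with this truncation, and write
them $y_i=\eta+\beta_ix^r+\cdots$. The point is a \emph{vertex} if some
$\beta_i$ is non-zero, and a \emph{rupture vertex} if the $\beta_i$ are
not all equal. We call it \emph{axial} if $\eta=0$. The heights of the
axial vertices are the orders of the non-zero roots, so these vertices
correspond to the compact one-dimensional faces of the Newton polygon.

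Let $M$ be the least common denominator of the exponents of $\eta$,
with $M=1$ if $\eta=0$. Put $x=\omega^M$ and regard $\eta$ as a series
in $\omega$. For the weights $(Mr,1)$ on $(c,\omega)$, the initial form
of $f(\omega^M,\eta(\omega)+c)$ is the polynomial
\begin{equation}\label{Q}
Q(c,\omega)=\kappa\,\omega^N\prod(c-\beta_i\omega^{Mr}),
\end{equation}
where $\kappa\omega^N$ is $u(0,0)$ times the product of the initial
terms of $\eta-y_i$ over the $m-E$ other roots.

\subsection{}\label{cells}
Let $V$ be the finite set of vertices which are rupture vertices or are
axial. Removing $V$ and the point of height $0$ from $\tau$ leaves
finitely many open intervals, which we call \emph{edges}. A \emph{cell}
is an edge or an element of $V$. The lowest edge is denoted by $e_0$.

For an edge with interval of heights $(r^-,r^+)$, let $\eta$ be the
truncation at $r^+$ of a root passing through it, or the whole root if
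$r^+=\infty$, and define $M$ as above. There is no rupture vertex on
the edge, so every root with $\ord_x(y_i-\eta)>r^-$ satisfies
$\ord_x(y_i-\eta)\geq r^+$. Hence, for all $r$ in $(r^-,r^+)$, the
initial form (\ref{Q}) is one and the same monomial
$Q=\kappa\omega^Nc^E$, all $\beta_i$ being zero. Applying the same
remark to the conjugates of the chosen root, we see that $M$ is already
the least common denominator of the exponents $\leq r^-$ of $\eta$.
There is no axial vertex on the edge either, so $\eta=0$, in which case
the edge is called axial, or $\ord_x\eta\leq r^-$.

Every cell $\sigma$ now carries data $\eta,M,Q,N,E$, indexed by
$\sigma$ when necessary. The edges $e$ issuing upwards from a vertex
$v\in V$ of height $r$ correspond to the values $\beta$ of the
$\beta_i$, up to the conjugations fixing $\eta_v$. We choose
representatives so that $\eta_e=\eta_v+\beta x^r+\cdots$, and so that
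$\eta_{v'}=\eta_e$ if $e$ ends at $v'$. The ratio $p=M_e/M_v$ is the
denominator of $M_vr$ if $\beta\neq0$, and is $1$ otherwise. Therefore
\[
\iota_e:\GM\longrightarrow\AA^1\times\GM,\qquad
w\longmapsto(\beta w^{M_er},w^p),
\]
is a closed embedding, and by (\ref{Q}) the zero locus of $Q_v$ in
$\AA^1\times\GM$ is the disjoint union of the images $O_e$ of the
$\iota_e$. Separating in (\ref{Q}) the factors with $\beta_i=\beta$
from the others gives
\begin{equation}\label{taylor}
Q_v\bigl(\iota_e(w)+(c,0)\bigr)=Q_e(c,w)
+\text{terms of higher degree in $c$}.
\end{equation}

\section{Arcs with a given contact}

\subsection{}
Let $x,y\in tk[[t]]$ with $f(x,y)\neq0$. If $x\neq0$, then $y$ expands
as a Puiseux series in $x$, uniquely up to conjugation. The
\emph{contact} of $(x,y)$ is the highest point of $\tau$ obtained by
truncating this series. Its height is $\max_i\ord_x(y-y_i)$. If $x=0$,
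we agree that the contact lies in $e_0$.

\begin{lem}\label{chart}
Consider a point of rational height $r$ in a cell $\sigma$. An arc
$(x,y)$ with $x\neq0$ has this point as its contact if and only if
there is a series $\omega=wt^\ell+\cdots$ in $k[[t]]$, with $w\neq0$
and $\ell\geq1$, such that
\begin{equation}\label{form}
x=\omega^M,\qquad y=\eta(\omega)+ct^j+\cdots,\qquad Q(c,w)\neq0,
\end{equation}
where $j=Mr\ell$, and $c=0$ if $j$ is not an integer. The series
$\omega$ is unique, and $f(x,y)=Q(c,w)\,t^{N\ell+Ej}+\cdots$.
\end{lem}

\begin{proof}
The contact lies at or above the point if and only if
$\ord_t(y-\eta(\omega))\geq r\,\ord_t\,x$ for some $M$-th root $\omega$
of $x$ in the field of Puiseux series in $t$. Such a root is unique,
because passing to another one alters a term of $\eta$ of exponent $<r$
in $x$. It is therefore Galois invariant, that is, it lies in $k[[t]]$.
The contact lies strictly above the point if and only if
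$c=\beta_iw^{Mr}$ for some $i$, which means $Q(c,w)=0$. The last
assertion holds because $Q$ is the initial form of
$f(\omega^M,\eta(\omega)+c)$.
\end{proof}

\subsection{}\label{theta}
Let $g_1$ and $g_2$ be functions on smooth varieties $X_1$ and $X_2$ of
pure dimension. Put $\bg=g_1\times g_2:X_1\times X_2\to\AA^2$ and
$X_0(\bg)=X_0(g_1)\times X_0(g_2)$. For a cell $\sigma$, set
\[
\Delta_\sigma=\{(j,\ell)\in\RR^2_{>0}\mid
j/(M\ell)\text{ is the height of a point of }\sigma\}.
\]
This is a ray if $\sigma$ is a vertex, and an open two-dimensional cone
if $\sigma$ is an edge. For an integral point $(j,\ell)$ of
$\Delta_\sigma$, let $\cX_{\sigma,j,\ell}$ be the set of arcs
$\varphi=(\varphi_1,\varphi_2)$ such that $\bg(\varphi)$ has the form
(\ref{form}). We endow it with the leading coefficient $Q(c,w)$ of
$f(\bg(\varphi))$.

Define a map $\theta_\sigma:\AA^1\times\GM\to\AA^2$ and a linear form
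$b$ by
\[
\begin{array}{lll}
\theta_\sigma(c,w)=(c,w), & b=j, & \text{if $\sigma$ is axial},\\[2pt]
\theta_\sigma(c,w)=(\alpha w^q,w^M), & b=q\ell, &
\text{if $\eta=\alpha\omega^q+\cdots$ with $\alpha\neq0$}.
\end{array}
\]
In both cases $\theta_\sigma(c,w)$ consists of the coefficient of $t^b$
in $y$ and the leading coefficient of $x$. In the second case $b<j$,
and the pullback by $\theta_\sigma$ of an external product has the form
$\AA^1\times B$, with $B$ a virtual variety with $\GM$-action for which
$w$ has positive weight. So $\GM^2$ acts on the pullback in both cases,
and
\[
\Theta_\sigma(A_2,A_1)=[\theta_\sigma^*(A_2\boxtimes A_1),Q_\sigma]
\in\cM^{\GM}_{X_0(\bg)\times\GM}
\]
defines a $\ZZ[\LL^{\pm1}]$-bilinear map on the direct sums attached to
$g_2$ and $g_1$ in \ref{zeta}. It does not depend on $(j,\ell)$.

\begin{lem}\label{measure}
The measure of $\cX_{\sigma,j,\ell}$ is
$\LL^{b-j}\,\Theta_\sigma\bigl(z'_{g_2}(b),z'_{g_1}(M\ell)\bigr)$.
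\end{lem}

\begin{proof}
If $\sigma$ is axial, the conditions are
$\ord_t\,g_2(\varphi_2)\geq j$, $\ord_t\,g_1(\varphi_1)=\ell$ and
$Q(c,w)\neq0$. The formula follows, since by \ref{rings} the action on
$\varphi_2$ may be forgotten on the part $c=0$.

Suppose that $\sigma$ is not axial, and work with jets of a large fixed
order. Let $W$ be the variety of jets $\psi$ on $X_2$ such that
$g_2(\psi)\equiv\xi t^b$ modulo $t^{j+1}$ for some $\xi\neq0$. Let $H$
be the affine space of polynomials $h=1+h_1t+\dots+h_{j-b}t^{j-b}$. The
jet
\[
\varphi_2(t)=\psi\bigl(t\,h(t)^{1/b}\bigr)
\]
satisfies $g_2(\varphi_2)\equiv\xi t^bh$ modulo $t^{j+1}$. One can read
$h$ from $g_2(\varphi_2)$ and then invert the substitution, so
$(\psi,h)\mapsto\varphi_2$ is an equivariant isomorphism from
$W\times H$ onto $\{\ord_t\,g_2=b\}$. Thus $W$, with the function
$\xi$, has measure $\LL^{b-j}z_{g_2}(b)$.

By the uniqueness of $\omega$, a point of $\cX_{\sigma,j,\ell}$ amounts
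to a tuple $(c,w,\varphi_1,\psi,h)$ such that $w\neq0$, $Q(c,w)\neq0$
and
\[
g_1(\varphi_1)=w^Mt^{M\ell}+\cdots,\qquad
\xi t^bh\equiv\eta(\omega)+ct^j\pmod{t^{j+1}},
\]
where $\omega$ is the $M$-th root of $g_1(\varphi_1)$ with leading
coefficient $w$. Since $b<j$, the congruence says that $\xi=\alpha w^q$
and expresses $h$ as a regular function of $(c,w,\varphi_1)$.
Eliminating $h$, we get an equivariant bijective morphism onto
$\cX_{\sigma,j,\ell}$ from the part $Q\neq0$ of
$\theta_\sigma^*(W\times\{\ord_t\,g_1=M\ell\})$.
\end{proof}

\begin{lem}\label{limit}
Let $\Lambda$, $\Delta$, $n$, $\nu$ be as in {\rm(\ref{cone})}, and let
$a$, $b$ be integral linear forms which are positive on $\Delta$. For
every $\ZZ[\LL^{\pm1}]$-bilinear map $\Theta$ with values in
$\cM^{\GM}_{X_0(\bg)\times\GM}$,
\[
\lim_{T\to\infty}\sum_{\Delta\cap\Lambda}
\LL^{-\nu}\,\Theta\bigl(z'_{g_2}(b),z'_{g_1}(a)\bigr)\,T^n
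=(-1)^{\dim\Delta}\,\Theta(\cS'_{g_2},\cS'_{g_1}).
\]
\end{lem}

\begin{proof}
For $g=g_1$ or $g_2$, there are finitely many pairs $(C,\Gamma)$, with
$C$ a class and $\Gamma$ a bounded relatively open rational polytope in
some $\RR^I$, such that
\[
z'_g(a)=\sum_{(C,\Gamma)}C\sum_{\bk\in a\Gamma\cap\ZZ^I}
\LL^{-\sum\nu_ik_i},\qquad
\cS'_g=\sum_{(C,\Gamma)}(-1)^{\dim\Gamma}C.
\]
Over $\GM$ this is (\ref{dl}), with $C=[U_I]$ and
$\Gamma=\{k_i>0,\ \sum N_ik_i=1\}$. Over $0$ we use the equality
$z_g^>(a)=[X_0(g)]-\sum_{1\leq a'\leq a}z_g(a')$ in $\cM_{X_0(g)}$. It
gives the class $[X_0(g)]$ with $\Gamma=\RR^0$, and each class $-[U_I]$
with the two polytopes $\sum N_ik_i=1$ and $\sum N_ik_i<1$ in
$\RR^I_{>0}$, whose signs cancel.

Expand the series by bilinearity. The coefficient of $\Theta(C_2,C_1)$
is a sum of type (\ref{cone}) over the relatively open cone
\[
\{(\delta,\bk_2,\bk_1)\mid\delta\in\Delta,\
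\bk_2\in b(\delta)\Gamma_2,\ \bk_1\in a(\delta)\Gamma_1\}.
\]
The polytopes being bounded, $n$ is positive on the closure of this
cone minus the origin. The dimension of the cone is
$\dim\Delta+\dim\Gamma_2+\dim\Gamma_1$, whence the result.
\end{proof}

\section{The composition formula}

\subsection{}\label{Av}
We attach to each $v\in V$ a virtual variety $A_v$ over
$X_0(\bg)\times\AA^1\times\GM$. If $v$ is axial, then
\[
A_v=\cS'_{g_2}\boxtimes\cS_{g_1}.
\]
Otherwise $v$ has a predecessor $a(v)$ in $V$, joined to it by an edge
$e$. Following \cite{comp}, we restrict $A_{a(v)}$ to the corresponding
component $O_e\simeq\GM$ of $Q_{a(v)}^{-1}(0)$ and put
\[
A_v=\AA^1\times\iota_e^*A_{a(v)}.
\]
We write $i^*$ for restriction to $X_0(\bg)$, and
$\cS_{g_2^m}(X_0(g_1))$ for the value of $\cS_{g_2^m}$ on
$[X_0(g_1)\times X_2]$. This value is
$[\cS_{g_2}\boxtimes[X_0(g_1)],c^m]$, as one sees from (\ref{open}) by
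writing $[X_0(g_1)]$ as a combination of smooth varieties proper over
$X_0(g_1)$.

\begin{theorem}\label{main}
For $f$ as in {\rm\ref{tree}} and $\bg$ as in {\rm\ref{theta}}, one has
in $\cM^{\GM}_{X_0(\bg)\times\GM}$
\[
i^*\cS_{f\circ\bg}=\cS_{g_2^m}(X_0(g_1))-\sum_{v\in V}\Psi_{Q_v}(A_v).
\]
\end{theorem}

\begin{proof}
If $V$ is empty, then $f=uy^m$ and the formula is clear. So we may
assume that $e_0$ ends at a finite height $r_0$.

For every cell $\sigma$ put
\[
A_\sigma=\theta_\sigma^*(\cS'_{g_2}\boxtimes\cS'_{g_1}).
\]
If $e$ is a non-axial edge issuing from $v$, then
$\theta_e(c,w)=\theta_v(\iota_e(w))$, so that
$A_e=\AA^1\times\iota_e^*A_v$. An edge and its upper end have the same
map $\theta$. Hence this notation agrees with that of \ref{Av}.

We compute $i^*\cS_{f\circ\bg}$ by (\ref{divisible}), sorting the arcs
$\varphi$ with origin in $X_0(\bg)$ according to the cell containing
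the contact of $\bg(\varphi)$. Let $n=\ord_t\,f(\bg(\varphi))$. On an
edge, the number $j$ of (\ref{form}) is an integer because $c\neq0$. At
a vertex, $j$ is a fixed rational multiple of $n=N\ell+Ej$. We choose
$D$ so that these multiples, as well as $n/(mr_0)$, are integers
whenever $D\mid n$.

The arcs belonging to a cell $\sigma\neq e_0$ are then partitioned by
the sets $\cX_{\sigma,j,\ell}$, where $(j,\ell)$ runs over the points
of $\Delta_\sigma$ in the sublattice of $\ZZ^2$ defined by
$D\mid N\ell+Ej$. The form $N\ell+Ej$ is positive on
$\overline\Delta_\sigma\setminus\{0\}$, since $N\geq0$, $E\geq1$ and
$j\geq r_0\ell$ there. By Lemmas \ref{measure} and \ref{limit}, the
cell contributes $-(-1)^{\dim\Delta_\sigma}[A_\sigma,Q_\sigma]$.

The arcs belonging to $e_0$ are those with $\ord_t\,g_2=j$ and
$\ord_t\,g_1>j/r_0$ for some $j$, and on them
$f\circ\bg=u(0,0)c^mt^{mj}+\cdots$. Their measure is
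$[z_{g_2}(j)\boxtimes z^>_{g_1}(j/r_0),c^m]$, which is bilinear in
$z'_{g_2}(j)$ and $z'_{g_1}(j/r_0)$. By Lemma \ref{limit}, applied to a
ray, they contribute $[\cS_{g_2}\boxtimes[X_0(g_1)],c^m]$. Altogether,
\begin{equation}\label{cellular}
i^*\cS_{f\circ\bg}=\cS_{g_2^m}(X_0(g_1))
+\sum_{v\in V}[A_v,Q_v]-\sum_{e\neq e_0}[A_e,Q_e].
\end{equation}

It remains to recognize the convolutions. Each edge $e\neq e_0$ issues
from a unique $v\in V$. By (\ref{psi}), it is enough to see that the
part of $\cS_{Q_v}(A_v)$ lying over $O_e$ is $[A_e,Q_e]$.

Suppose that $e$ is not axial. Then $\Omega=\theta_v^{-1}(\GM^2)$ is a
neighborhood of $O_e$. By equivariant resolution, $\cS_{g_1}$ is a
combination of varieties $Z\times^{\mu_s}\GM$ with $Z$ smooth and
proper over $X_0(g_1)$, and likewise for $\cS_{g_2}$. So, over
$\Omega$, the class $A_v$ is a combination of varieties $Y$ for which
$Y\to X_0(\bg)\times\Omega$ is proper and $Y\to\Omega$ is smooth. The
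inverse image of $O_e$ in $Y$ is a smooth divisor. Its punctured normal
bundle is $\GM\times\iota_e^*Y$, and by (\ref{taylor}) the leading
coefficient of $Q_v$ on this bundle is $Q_e$. So (\ref{open}) gives
$[A_e,Q_e]$.

Suppose that $e$ is axial. Then $A_e=A_v$ and $O_e=\{c=0\}$, and $Q_v$
is the product of $Q_e=\kappa\omega^Nc^E$ by a function equal to $1$ on
$O_e$. By (\ref{open}), the part in question is obtained from
$\cS_c(A_v)$ by replacing its function $\xi$ to $\GM$ by
$Q_e(\xi,\omega)$. By the general lemma below, applied with
$S=X_0(\bg)\times\GM$, the class $\cS_c(A_v)$ is the part $c\neq0$ of
$A_v$, with $\xi=c$. We get $[A_e,Q_e]$ again.
\end{proof}

The lemma says that a homogeneous family is its own nearby fiber;
compare the computation of motivic volumes on smooth equivariant models
in \cite[\S 2]{np}. It concerns only the definition of $\Psi_Q$ along
the axis $c=0$, and plays no part in the proof of (\ref{cellular}).

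\begin{lem}\label{axis}
Let $A\in\cM^{\GM}_{S\times\GM}$, viewed as a class over
$S\times\AA^1$, and let $c$ be the coordinate on $\AA^1$. Then
$\cS_c(A)=A$.
\end{lem}

\begin{proof}
By \ref{rings} we may assume that $A$ is the class of $Y=B\times\GM$,
with $B$ smooth and $c=hz^n$, where $h$ is a unit on $B$ and $n>0$.
Embed $B$ in a smooth variety $\overline B$, proper over $S$, with
simple normal crossings boundary. The cone complex of
$Y\subset\overline B\times\PP^1$ is a union of sets
$\RR^K_{>0}\times\RR$, one for each stratum of $\overline B$, where $K$
is the set of boundary components containing the stratum. On each of
them $\ord\,c$ is linear, with slope $n$ in the last variable. Choose a
regular subdivision such that $\ord\,c$ does not change sign on any
cone. On the associated toroidal modification \cite[Chapter II]{kkms},
$c$ is a morphism to $\PP^1$. Applying (\ref{open}) to $c^{-1}(\AA^1)$
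gives
\[
\cS_c(A)=-\sum_\delta(-1)^{\dim\delta}[U_\delta],
\]
where $\delta$ runs over the non-zero cones with $\ord\,c>0$ on all
their rays.

The open stratum gives a single term, equal to $A$. Fix a stratum with
$K\neq\emptyset$. The charts of the modification are unimodular
monomial changes of coordinates. So, for all $\delta$ above this
stratum, $U_\delta$ is the same torus bundle $U_K\times\GM$ with the
same function, and by \ref{rings} it has the same class. We must check
that the signs add up to zero. The slice $\ord\,c=1$ of
$\RR^K_{\geq0}\times\RR$ is a subdivided orthant $\RR^K_{\geq0}$, and
our cones correspond to the bounded open cells in its interior. In each
closed face $\RR^{K'}_{\geq0}$, the bounded cells form a compact
deformation retract, of Euler characteristic $1$. By inclusion and
exclusion, the alternating count of those in the interior is
$\sum_{K'\subset K}(-1)^{|K\setminus K'|}=0$.
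\end{proof}

\subsection{}\label{compare}
We finally compare Theorem \ref{main} with \cite[Theorem 4.2]{comp}.
The polynomials $Q_v$ are the same up to constant factors, since in
both texts they give the leading coefficient of $f$. In \cite{comp} the
map $O_e\to\GM$ used to define $A_v$ is written $\pr_2$, which is
$w^p$. It has to be read as $w$, the variable of $Q_v$, for the case
$\bg=\mathrm{Id}$ to give Guibert's formula as stated there.

The sum in \cite{comp} is taken over the rupture vertices and the
lowest vertex $v_0$, which is axial, and the recursion is applied to
all $v\neq v_0$. If the Newton polygon has at most one compact
one-dimensional face, there is no other axial vertex, and the two
statements coincide.

They also agree, for every $f$, when $g_2$ is a smooth function. Then
$\cS'_{g_2}=\AA^1\times X_0(g_2)$, so the recursion holds at axial
vertices too. Moreover, at an axial vertex which is not a rupture
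vertex, the translation $c\mapsto c+\beta\omega^r$ identifies
$[A_v,Q_v]$ with $[A_e,Q_e]$, where $e$ is the only edge issuing from
$v$, so that $\Psi_{Q_v}(A_v)=0$. For $\bg=\mathrm{Id}$ one recovers
Guibert's formula.

In general the other axial vertices cannot be omitted. Take $k=\CC$,
$f=(y-x)(y-x^n)$ with $n\geq2$, $g_1=x$ and $g_2=z^2$. The only rupture
vertex is $v_0$, and $Q_{v_0}=c(c-\omega)$, so the right hand side of
the formula in \cite{comp} does not depend on $n$. But
$(z^2-x)(z^2-x^n)$ has Milnor number $n+2$. By (\ref{dl}) and A'Campo's
formula \cite{acampo}, the fiber of $i^*\cS_{f\circ\bg}$ over $1\in\GM$
therefore has Euler characteristic $-n-1$. In Theorem \ref{main}, the
first term contributes $4$ to this number, $v_0$ contributes $-4$, and
the axial vertex of height $n$ contributes $-n-1$.

\end{document}
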